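# Star unimodality of multivariate stable and selfdecomposable distributions without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selfdecomposable distributions are unimodal on the line, and symmetric ones are unimodal on $\mathbb R^d$. We study the non-symmetric multivariate case. Let $\mu_0$ be a symmetric selfdecomposable distribution with rapidly decreasing characteristic function. It is shown that every selfdecomposable distribution in a weak neighbourhood of $\mu_0$ is star unimodal, and that its density has exactly one critical point in the set where it is positive. Consequently, for each $d$ there is $\alpha_d<2$ such that all full $\alpha$-stable distributions with $\alpha>\alpha_d$ are star unimodal, whatever their spectral measure. For smaller $\alpha$ the same holds when the asymmetry is small. Every full selfdecomposable Lévy process with finite variance is star unimodal at all large times. Finally, star unimodality of all stable distributions, which we leave open, is shown to imply the logarithmic Brunn–Minkowski inequality.

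## 1. Introduction

Let $L(\mathbb R^d)$ be the class of selfdecomposable distributions on $\mathbb R^d$, and put $\omega(y)=1/(1\vee|y|)$. By Theorem 17.5 of [17], $\mu\in L(\mathbb R^d)$ if and only if
$$
\widehat\mu(z)=\exp\Big\{-\tfrac12\langle\Sigma z,z\rangle+i\langle\gamma,z\rangle+\int_{\mathbb R^d}N(dy)\int_0^1\big(e^{it\langle z,y\rangle}-1-it\,\omega(y)\langle z,y\rangle\big)\frac{dt}t\Big\},\tag{1.1}
$$
where $\Sigma$ is symmetric and non-negative-definite, $\gamma\in\mathbb R^d$, and $N$ is a Lévy measure with $\int_{|y|>1}\log|y|\,N(dy)<\infty$. We call $N$ the *driving measure* and $(\Sigma,N,\gamma)$ the *driving triplet* of $\mu$. The Lévy measure of $\mu$ itself is
$$
\nu(B)=\int_{\mathbb R^d}N(dy)\int_0^11_B(ty)\,\frac{dt}t .\tag{1.2}
$$
A distribution is *full* if it is not carried by a hyperplane.

A distribution with a $C^1$ density $p$ is *star unimodal* with mode $m$ if $p$ does not increase along any ray starting at $m$. This is the $d$-unimodality of Olshen and Savage [14]; see also [7]. We call the distribution *strictly star unimodal* if
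$$
\langle x-m,\nabla p(x)\rangle<0\qquad\text{whenever }x\ne m\text{ and }p(x)>0.\tag{1.3}
$$
Then $m$ is the only critical point in $\{p>0\}$, and every non-empty set $\{p>c\}$ is star-shaped about $m$. Both notions are invariant under invertible affine maps.

The class $L(\mathbb R^d)$ belongs to a family of classes that are defined by the radial part of the Lévy measure and represented by stochastic integrals. Others are the Thorin class, the Goldie–Steutel–Bondesson class, the generalized type $G$ distributions, the Jurek class, and the class $A$ of Maejima, Pérez-Abreu and Sato; see [1, 11, 12]. A basic question is what such a radial condition says about the distribution itself.

For $d=1$ the best-known answer is Yamazato's theorem [19] that every selfdecomposable distribution is unimodal. It includes the non-symmetric stable distributions, for which an earlier proof had been found invalid [9]. For $d\ge2$, Wolfe [18] proved that symmetric selfdecomposable distributions are unimodal in the sense of Kanter [10], and hence star unimodal. Neither proof extends to the non-symmetric multivariate case. The first splits the Lévy measure into its two half-lines, and the second needs components with a common centre of symmetry. We know of no published theorem that gives star unimodality of multivariate stable distributions with arbitrary spectral measure for any $\alpha<2$.

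In this paper we prove such a theorem. We do not settle the problem for all of $L(\mathbb R^d)$, and our thresholds come from compactness and are not explicit. The difficulty is that (1.3) must hold at every point. A distribution that is weakly close to a symmetric one may have thin ridges in its tails, or a support that is a proper cone. Local limit theorems give no information on the sign of the derivative in those regions.

Section 2 treats convergence of driving triplets and of densities, and gives a strict form of Wolfe's theorem.

Section 3 proves the main estimate. It is a pointwise upper bound for the radial derivative of the density when the driving measure has bounded support. The integration by parts used there is that of the Malliavin calculus for jump sizes [3, 5]. The essential point is that the logarithm of the determinant of the Malliavin matrix controls the error terms.

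Section 4 contains the main result, Theorem 4.1, and its consequences for stable distributions and for Lévy processes.

Section 5 shows that the remaining cases contain the logarithmic Brunn–Minkowski inequality. This was conjectured in [4], and a proof was announced only in September 2026 [15]. Section 6 gives examples.

## 2. Selfdecomposable distributions and their driving measures

We call $\mu$ *regular* if $\widehat\mu(z)=O(|z|^{-k})$ as $|z|\to\infty$ for every $k$. Every full stable distribution is regular. Symmetric always means symmetric about the origin, unless another centre is named.

### 2.1. Convergence of driving triplets

**Lemma 2.1.** *Let $\mu_n\to\mu_0$ weakly in $L(\mathbb R^d)$, with driving triplets $(\Sigma_n,N_n,\gamma_n)$. Let $\psi$ be bounded, measurable and continuous $N_0$-almost everywhere.*

1. *If $\psi$ vanishes near $0$, then $\int\psi\,dN_n\to\int\psi\,dN_0$.*
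2. *If $\psi$ is matrix-valued and equals $\frac12yy^\top$ near $0$, then $\Sigma_n+\int\psi\,dN_n\to\Sigma_0+\int\psi\,dN_0$.*
3. *$\gamma_n\to\gamma_0$.*

*Proof.* Fix $\chi\in C_c^\infty$ equal to $1$ near $0$. We use the convergence criterion for infinitely divisible distributions ([8], Theorem VII.2.9) with truncation function $x\chi(x)$.

If $f\in C^1$ vanishes near $0$ and is constant near infinity, then (1.2) gives $\int f\,dN_n=\int\langle x,\nabla f(x)\rangle\,\nu_n(dx)$. These integrals converge, and (1) follows.

The criterion also gives convergence of
$$
\Sigma_n+\int yy^\top\Big(\int_0^1\chi(ty)^2\,t\,dt\Big)N_n(dy)\quad\text{and}\quad \gamma_n+\int y\Big(\int_0^1\chi(ty)\,dt-\omega(y)\Big)N_n(dy)
$$
to the corresponding quantities for $\mu_0$. Both integrands are bounded and continuous. Near $0$ the first equals $\frac12yy^\top$ and the second vanishes. Hence (2) and (3) follow from (1). ∎

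### 2.2. Densities and a normalization

For $\mu$ as in (1.1), put
$$
G_\mu(z)=\langle\Sigma z,z\rangle+\int\log(1+\langle z,y\rangle^2)\,N(dy).
$$
The function $\int_0^1(1-\cos tu)\,t^{-1}dt$ is comparable to $\log(1+u^2)$ on $\mathbb R$. So there are absolute constants $C_1,C_2>0$ such that
$$
C_1G_\mu\le-\log|\widehat\mu|\le C_2G_\mu .\tag{2.1}
$$
Thus $\mu$ is regular if and only if $G_\mu(z)/\log|z|\to\infty$. Restricting $N$ to a ball changes $G_\mu$ by $O(\log|z|)$, and therefore preserves regularity.

**Lemma 2.2.** *Let $\mu_n\to\mu_0$ weakly in $L(\mathbb R^d)$, with $\mu_0$ regular. Then, for large $n$, $\mu_n$ has a $C^2$ density. These densities and their derivatives of orders one and two converge uniformly on $\mathbb R^d$ to those of $\mu_0$.*

*Proof.* Fix $k>0$. The functions $\log|\widehat\mu_n|$ converge locally uniformly. By (2.1) and regularity, there is $r_0>1$ such that
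$$G_{\mu_n}(r_0\theta)-G_{\mu_n}(\theta)\ge k\log r_0$$
for all unit vectors $\theta$ and all large $n$. Since $s\mapsto G_{\mu_n}(e^s\theta)$ is convex, $G_{\mu_n}(r\theta)\ge k\log r$ for $r\ge r_0$. Hence $|\widehat\mu_n(z)|\le|z|^{-C_1k}$ for $|z|\ge r_0$. Choose $C_1k>d+2$, and apply Fourier inversion and dominated convergence. ∎

The next normalization is the one familiar from affine equivariant scatter estimators [13] and from the Brascamp–Lieb inequality [2].

**Lemma 2.3.** *Let $\mu\in L(\mathbb R^d)$ be regular and let $K>0$. Some invertible linear image of $\mu$ has a driving triplet satisfying*
$$
\Sigma+\int\omega(y)^2\,yy^\top N(dy)=KI.
$$

*Proof.* Let $\phi(s)=s$ for $0\le s\le1$ and $\phi(s)=1+\log s$ for $s>1$. For positive-definite $P$, put
$$
\Psi(P)=\operatorname{tr}(\Sigma P)+\int\phi(\langle Py,y\rangle)\,N(dy)-K\log\det P .
$$
We have $\phi(s)\ge\log(1+s)$. Hence the first two terms are at least $G_\mu(z)$, where $z$ is a top eigenvector of $P$ with $|z|^2$ equal to the top eigenvalue.

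By regularity, $\Psi(P)\to\infty$ as $P$ leaves every compact set of positive-definite matrices. At a minimum point,
$$
\Sigma+\int\frac{yy^\top}{1\vee\langle Py,y\rangle}\,N(dy)=KP^{-1}.
$$
Take the image of $\mu$ under $P^{1/2}$. ∎

### 2.3. The symmetric case

The mixture representation in the following proof is the idea behind Wolfe's theorem [18]. We use the standard facts that symmetric log-concave distributions are closed under convolution and weak convergence, and that the full ones have bounded log-concave densities [7].

**Proposition 2.4.** *Let $\mu\in L(\mathbb R^d)$ be symmetric and regular, with density $p$. Then $p>0$ everywhere, the Hessian of $p$ at $0$ is negative-definite, and $\langle x,\nabla p(x)\rangle<0$ for $x\neq0$.*

*Proof.* The Hessian at $0$ is $-(2\pi)^{-d}\int zz^\top\widehat\mu(z)\,dz$, and $\widehat\mu>0$. This proves the second assertion.

From (1.2) and an integration by parts,
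$$
\int(1-\cos\langle z,x\rangle)\,\nu(dx)=\int\Big(1-\frac{\sin\langle z,y\rangle}{\langle z,y\rangle}\Big)(\nu+N)(dy).
$$
So the convolution square root of $\mu$ is the law of $\xi+\sum_iU_iy_i$. Here $\xi$ is centred Gaussian with covariance $\Sigma/2$, the $y_i$ are the points of a Poisson process with intensity $(\nu+N)/2$, the $U_i$ are uniform on $[-1,1]$, and all are independent.

Given the points $y_i$, this law is symmetric and log-concave. Moreover, $\nu$ gives infinite mass to the complement of each proper subspace containing the range of $\Sigma$. Splitting the Poisson process into $d$ independent copies, each of which raises the dimension until it reaches $d$, shows that the conditional law is almost surely full. Let $f$ be its density and $f'$ an independent copy of $f$. Then
$$
p(x)=E[f*f'(x)]\qquad\text{for every }x.
$$

Fix $x\neq0$, and choose finitely many points of the support of $\nu$ which, together with the range of $\Sigma$, span $\mathbb R^d$. With positive probability the Poisson process has so many points near each of them that $x$ is interior to the support of $f$. In that case
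$$0<f*f(x)<f*f(0).$$
The condition $0<f*f'(x)<f*f'(0)$ is open in $L^2\times L^2$, and $L^2$ is separable. Hence it holds with positive probability. In particular, $p>0$.

The function $F=f*f'$ is even and log-concave, so $F(sx)$ does not increase in $s>0$. If $0<F(x)<F(0)$, then
$$
\liminf_{s\downarrow1}\frac{F(x)-F(sx)}{s-1}\ge F(x)\log\frac{F(0)}{F(x)}>0 .
$$
Fatou's lemma gives $\langle x,\nabla p(x)\rangle<0$. ∎

**Corollary 2.5.** *If, in addition, $N$ has bounded support, then $p$ is a Schwartz function, and for every line $\ell$,*
$$
-\int_\ell\langle x,\nabla p(x)\rangle\ge\int_\ell p .
$$

*Proof.* All derivatives of $\log\widehat\mu$ are polynomially bounded, so $\widehat\mu$ and $p$ are Schwartz functions.

Write $\ell=\{u+se:s\in\mathbb R\}$ with $|e|=1$ and $u\perp e$. Then $\bar p(u)=\int_\ell p$ is the density of the projection of $\mu$ on $e^\perp$, and
$$
\int_\ell\langle x,\nabla p(x)\rangle=\langle u,\nabla\bar p(u)\rangle-\bar p(u).
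$$
The projection is symmetric, selfdecomposable and regular, so $\langle u,\nabla\bar p(u)\rangle\le0$. For $d=1$ this term is absent. ∎

## 3. A radial estimate for bounded driving measures

No symmetry is assumed in this section.

### 3.1. The estimate and a finite model

**Theorem 3.1.** *Let $\mu$ have driving triplet $(\Sigma,N,0)$ and a $C^1$ density $q$. Suppose that $N$ is carried by $\{|y|\le\Lambda\}$, where $\Lambda\ge1$, and that*
$$
\Sigma+\int\omega(y)^2\,yy^\top N(dy)\ge4I .
$$
*Put $M=\operatorname{tr}\Sigma+\int|y|^2N(dy)$. Then, for all $x\in\mathbb R^d$ and $|v|\le1$,*
$$
\langle x-v,\nabla q(x)\rangle\le\Big(4d+2M-\frac{|x|}{8\Lambda^2}\Big)q(x).\tag{3.1}
$$

We first work with finite sums. Let $y_1,\dots,y_n$ satisfy $|y_j|\le\Lambda$, let $c_1,\dots,c_n>0$, and let $A$ be positive-definite. Take independent random variables $\xi,T_1,\dots,T_n$, where $\xi$ is centred Gaussian with covariance $A$ and $T_j$ has density $c_jt^{c_j-1}$ on $(0,1)$. Put
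$$
\omega_j=\omega(y_j),\qquad m_j=ET_j=\frac{c_j}{1+c_j},\qquad\kappa_j=\frac{c_j}{(1+c_j)^3},
$$
and define
$$
Y=\xi+\sum_j(T_j-\omega_jm_j)\,y_j .
$$
Throughout Sections 3.2 and 3.3 we assume that
$$
A+\sum_j\kappa_j\omega_j^2\,y_jy_j^\top\ge4I.\tag{3.2}
$$

### 3.2. Integration by parts

Let $a_j=\omega_jT_j(1-T_j)/(1+c_j)$. Primes and $\partial_j$ denote derivatives with respect to $T_j$. Note that
$$
0\le a_j\le\omega_jT_j,\qquad |a_j'|\,|y_j|\le1,\qquad a_j''\le0.
$$
For $f\in C^1[0,1]$, integration by parts gives
$$
E[a_jf'(T_j)]=E[\omega_j(T_j-m_j)f(T_j)],\tag{3.3}
$$
$$
E[T_jf'(T_j)]=c_jf(1)-c_jEf(T_j).\tag{3.4}
$$

A *functional* is a smooth function of $(\xi,T)\in\mathbb R^d\times[0,1]^n$ that has, with all its derivatives, polynomial growth in $\xi$. For functionals $F_1,F_2,F$, put
$$
\Gamma(F_1,F_2)=\langle A\nabla_\xi F_1,\nabla_\xi F_2\rangle+\sum_ja_j\,\partial_jF_1\,\partial_jF_2,
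$$
$$
DF=\operatorname{tr}(A\nabla_\xi^2F)-\langle\xi,\nabla_\xi F\rangle+\sum_j\big(a_j\partial_j^2F-\omega_j(T_j-m_j)\partial_jF\big).
$$
By (3.3) and Gaussian integration by parts, $E[F_1\,DF_2]=-E\,\Gamma(F_1,F_2)$. For vector-valued functionals, $\Gamma$ and $D$ act on the components.

Define
$$
V=-DY=\xi+\sum_j\omega_j(T_j-m_j)y_j,\qquad H=\Gamma(Y,Y)=A+\sum_ja_jy_jy_j^\top,\qquad B=H^{-1}.
$$
Write $\langle x,x'\rangle_B=\langle Bx,x'\rangle$, with norm $|\cdot|_B$, and let $h_j=|y_j|_B^2$. Then
$$
\sum_ja_jh_j=d-\operatorname{tr}(BA),\qquad\partial_jB=-a_j'\,By_jy_j^\top B.\tag{3.5}
$$
Since $\sum_ja_jy_jy_j^\top\le H$, the Cauchy–Schwarz inequality gives, for any real numbers $s_j$,
$$
\Big|\sum_ja_js_jy_j\Big|_B^2\le\sum_ja_js_j^2 .\tag{3.6}
$$
Finally, put
$$
R=\Gamma(Y,\log\det H)=\sum_ja_ja_j'h_jy_j,\qquad W=V+R,
$$
and, for an $\mathbb R^d$-valued functional $\Theta$,
$$
\delta(\Theta)=\operatorname{tr}\big(B\,\Gamma(\Theta,Y)\big)-\langle\Theta,W\rangle_B .
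$$

**Lemma 3.2.** *For $g\in C_c^\infty(\mathbb R^d)$,*
$$
E\langle\Theta,\nabla g(Y)\rangle=-E[g(Y)\,\delta(\Theta)].\tag{3.7}
$$
*Moreover, for every real functional $F$, the functional $J(F)=DF-\delta(\Gamma(Y,F))$ satisfies $E[g(Y)J(F)]=0$.*

*Proof.* We have $\Gamma(Y,g(Y))=H\nabla g(Y)$. Hence
$$
E\langle\Theta,\nabla g(Y)\rangle=\sum_kE\big[(B\Theta)_k\,\Gamma(g(Y),Y_k)\big]=E\Big[g(Y)\Big(\langle\Theta,V\rangle_B-\sum_k\Gamma((B\Theta)_k,Y_k)\Big)\Big].
$$
By (3.5), the last sum equals $\operatorname{tr}(B\Gamma(\Theta,Y))-\langle\Theta,R\rangle_B$. This proves (3.7).

For the second assertion, use $E[g(Y)DF]=-E\langle\Gamma(Y,F),\nabla g(Y)\rangle$ and apply (3.7). ∎

### 3.3. Two functionals with conditional mean zero

By Lemma 3.2, multiples of $J(F)$ may be added to $\delta(\Theta)$ in (3.7). The first choice of $F$ controls the configurations where $H$ is small, and the second those where $H$ is large.

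**Lemma 3.3.** *We have $|R|_B^2\le\operatorname{tr}B$ and*
$$
J(\log\det H)\ge2\operatorname{tr}B-3d+\langle R,W\rangle_B .
$$

*Proof.* Let $S=\sum_ja_j(a_j')^2h_j^2$. Since $h_j\le|By_j|\,|y_j|$ and $|a_j'||y_j|\le1$,
$$
S\le\sum_ja_j|By_j|^2=\operatorname{tr}\big(B(H-A)B\big)\le\operatorname{tr}B .
$$
By (3.6), $|R|_B^2\le S$. This proves the first assertion.

We have $\partial_j\log\det H=a_j'h_j$ and $\partial_jh_k=-a_j'\langle y_j,y_k\rangle_B^2$. Therefore
$$
D\log\det H=\sum_jh_j\,Da_j-S .
$$
Use the identity $(m-t)(1-2t)=m(1-m)+(t-m)^2-t(1-t)$. It gives
$$
Da_j=\frac{\omega_j^2}{1+c_j}\Big(m_j(1-m_j)+(T_j-m_j)^2-\frac{3+c_j}{1+c_j}\,T_j(1-T_j)\Big)\ge\kappa_j\omega_j^2-3a_j .
$$
So (3.2) and (3.5) yield
$$
D\log\det H\ge4\operatorname{tr}B-\operatorname{tr}(BA)-3\big(d-\operatorname{tr}(BA)\big)-S\ge4\operatorname{tr}B-3d-S .
$$

Next, differentiating $R$,
$$
\operatorname{tr}\big(B\Gamma(R,Y)\big)=\sum_ja_j(a_ja_j')'h_j^2-\sum_{j,k}(a_ja_j')(a_ka_k')\langle y_j,y_k\rangle_B^3 .
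$$
The first sum is at most $S$, because $a_j''\le0$. The double sum is non-negative, because the entrywise cube of a Gram matrix is non-negative-definite. Thus $\delta(R)\le S-\langle R,W\rangle_B$. Subtract this from the bound on $D\log\det H$ and use $S\le\operatorname{tr}B$. ∎

**Lemma 3.4.** *Let $F=\sum_jT_j|y_j|^2$, $\;\Phi=\sum_j\omega_jT_j|y_j|^2$ and $M_1=\sum_jc_j|y_j|^2$. Then*
$$
J(F)\le M_1+\Lambda d-\tfrac12\Phi+\tfrac12\Lambda^2|W|_B^2 .
$$

*Proof.* Clearly $DF\le M_1-\Phi$. Let $R_1=\Gamma(Y,F)=\sum_ja_j|y_j|^2y_j$. By (3.5) and (3.6),
$$
\operatorname{tr}\big(B\Gamma(R_1,Y)\big)=\sum_ja_ja_j'|y_j|^2h_j\ge-\Lambda d,\qquad|R_1|_B^2\le\sum_ja_j|y_j|^4\le\Lambda^2\Phi .
$$
Hence $J(F)\le M_1-\Phi+\Lambda d+\Lambda\Phi^{1/2}|W|_B$, which implies the assertion. ∎

### 3.4. Proof of Theorem 3.1

Let $|v|\le1$ and put
$$
\Xi=\delta(V-v)-J(\log\det H)+\frac{J(F)}{2\Lambda^2}.
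$$
We have $\Gamma(V,Y)=A+\sum_j\omega_ja_jy_jy_j^\top\le H$, so $\delta(V-v)\le d-\langle V-v,W\rangle_B$. Also, $\langle v,W\rangle_B\le\frac14|W|_B^2+\operatorname{tr}B$. Lemmas 3.3 and 3.4 now give
$$
\Xi\le\frac{9d+M_1}2-\frac12|W|_B^2-\operatorname{tr}B-\frac{\Phi}{4\Lambda^2}.
$$
Since $V=W-R$ and $|R|_B^2\le\operatorname{tr}B$,
$$
\frac12|W|_B^2+\operatorname{tr}B\ge\frac14|V|_B^2\ge\frac{|V|^2}{4\operatorname{tr}H}\ge\frac{|V|^2}{4(\operatorname{tr}A+\Phi)}\ge\frac{|V|}{8\Lambda^2}-\frac{\operatorname{tr}A+\Phi}{8\Lambda^2}.
$$
The last step uses the inequality of the arithmetic and geometric means and $\Lambda\ge1$.

Observe that
$$
Y=V+\sum_j(1-\omega_j)T_jy_j,\tag{3.8}
$$
and that $(1-\omega_j)|y_j|\le\omega_j|y_j|^2$. Hence $|Y|\le|V|+\Phi$. With $M'=\operatorname{tr}A+M_1$, we obtain
$$
\Xi\le5d+M'-\frac{|Y|}{8\Lambda^2}.
$$

Let $g\in C_c^\infty$ be non-negative. By Lemma 3.2, $E\langle V-v,\nabla g(Y)\rangle=-E[g(Y)\Xi]$. By (3.4), $E[T_j\langle y_j,\nabla g(Y)\rangle]\ge-c_jEg(Y)$. Since $\sum_j(1-\omega_j)c_j\le M'$, it follows from (3.8) that
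$$
E\langle Y-v,\nabla g(Y)\rangle\ge-E\Big[\Big(5d+2M'-\frac{|Y|}{8\Lambda^2}\Big)g(Y)\Big].\tag{3.9}
$$

It remains to approximate $\mu$. Take $A=\Sigma+\varepsilon I$. Remove a small ball around $0$ from $N$, and replace the rest by a finitely supported measure. Then split each atom $c\,\delta_y$ into $k$ atoms of mass $c/k$. As $k\to\infty$, the characteristic function of the corresponding $k$ summands of $Y$ tends to
$$
\exp\Big\{c\int_0^1\big(e^{it\langle z,y\rangle}-1-it\,\omega(y)\langle z,y\rangle\big)\frac{dt}t\Big\},
$$
and the sum of their coefficients $\kappa_j$ tends to $c$.

For each $\varepsilon>0$, every sufficiently fine approximation therefore satisfies (3.2). Letting $\varepsilon\downarrow0$, we get finite models whose laws tend to $\mu$, with $M'\to M$. Thus (3.9) holds for $\mu$, with $M$ in place of $M'$. Since $g\ge0$ is arbitrary,
$$
\operatorname{div}\big((x-v)q(x)\big)\le\Big(5d+2M-\frac{|x|}{8\Lambda^2}\Big)q(x),
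$$
which is (3.1). ∎

## 4. Star unimodality

### 4.1. Neighbourhoods of symmetric distributions

**Theorem 4.1.** *Let $\mu_0\in L(\mathbb R^d)$ be symmetric and regular. There is a weak neighbourhood $\mathcal U$ of $\mu_0$ such that every $\mu\in\mathcal U\cap L(\mathbb R^d)$ has a $C^2$ density and is strictly star unimodal.*

*Proof.* Let $\mu_n\in L(\mathbb R^d)$ tend to $\mu_0$. It is enough to prove (1.3) for all large $n$. By Lemma 2.3, we may assume that
$$\Sigma_0+\int\omega(y)^2yy^\top N_0(dy)=10I.$$
By Lemma 2.2, the densities $p_n$ converge to $p_0$ uniformly, together with two derivatives. Let $m_n$ be a maximum point of $p_n$. Proposition 2.4 gives $m_n\to0$.

*Step 1: removal of the large part of the driving measure.* Choose $\Lambda\ge1$ such that
$$
N_0(|y|=\Lambda)=0,\qquad N_0(|y|>\Lambda)<\tfrac14 .
$$
Write $\mu_n$ as the law of an independent sum $Y_n+Z_n$, where
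$$
Ee^{i\langle z,Z_n\rangle}=\exp\Big\{\int_{|y|>\Lambda}N_n(dy)\int_0^1(e^{it\langle z,y\rangle}-1)\frac{dt}t\Big\}.
$$
Then $Y_n$ has driving triplet $(\Sigma_n,1_{\{|y|\le\Lambda\}}N_n,\gamma_n')$, where
$$\gamma_n'=\gamma_n-\int_{|y|>\Lambda}\omega(y)\,y\,N_n(dy).$$

By Lemma 2.1 and the symmetry of $\mu_0$, we have $\gamma_n'\to0$ and $Y_n\to Y_0$ in law. The law of $Y_0$ is symmetric and regular. So the densities $q_n$ of $Y_n$ converge to $q_0$ uniformly, together with their gradients. Lemma 2.1 also gives
$$
\Sigma_n+\tfrac12\int_{|y|\le\Lambda}\omega^2yy^\top dN_n\ \to\ \Sigma_0+\tfrac12\int_{|y|\le\Lambda}\omega^2yy^\top dN_0\ \ge\ \big(5-\tfrac18\big)I .
$$
Hence, for large $n$, Theorem 3.1 applies to $Y_n-\gamma_n'$ with $v=m_n-\gamma_n'$, and the constants $M$ are bounded. Put
$$
k_n(y)=-\langle y-m_n,\nabla q_n(y)\rangle-\tfrac12q_n(y).
$$
We obtain a closed ball $B_0$, centred at $0$ and independent of $n$, such that
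$$
k_n\ge0\quad\text{outside }B_0,\text{ for all large }n.\tag{4.1}
$$

*Step 2: integrals along lines.* The functions $k_n$ converge locally uniformly to $k_0(y)=-\langle y,\nabla q_0(y)\rangle-\frac12q_0(y)$. By Corollary 2.5, $k_0$ is a Schwartz function and $\int_\ell k_0\ge\frac12\int_\ell q_0$ for every line $\ell$. Since $q_0>0$, the right-hand side is bounded below over the lines that meet $B_0$.

So there are a closed ball $B_1\supset B_0$, centred at $0$ and of radius $r_1$, and constants $c,C>0$ such that, for all large $n$,
$$
\int_{\ell\cap B_1}k_n\ge c\ \text{ if }\ell\cap B_0\neq\emptyset,\qquad |k_n|\le C\ \text{ and }\ q_n\ge c\ \text{ on }B_1.\tag{4.2}
$$
Choose $r_2>r_1$ with $2C(r_1+r_1^2)\le c\,(r_2-r_1)$.

*Step 3: the region $|x|\ge r_2$.* We claim that, for large $n$,
$$
\langle x-m_n,\nabla p_n(x)\rangle\le-\tfrac14p_n(x),\qquad|x|\ge r_2.\tag{4.3}
$$
Drop the index $n$, and let $\varepsilon=N(|y|>\Lambda)$, which is less than $\frac14$. If $\varepsilon=0$, then $p=q$ and (4.3) follows from (4.1).

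Otherwise $Z$ has the law of $\sum_ie^{-\tau_i}\zeta_i$. Here $\tau_1<\tau_2<\cdots$ are the times of a Poisson process of rate $\varepsilon$, and the $\zeta_i$ are independent of it and of each other, with law $\varepsilon^{-1}1_{\{|y|>\Lambda\}}N$. Factoring out $T=e^{-\tau_1}$, we get $Z=TZ'$, where $T$ has density $\varepsilon t^{\varepsilon-1}$ on $(0,1)$ and is independent of $Z'$.

Thus $p$ is a mixture of the functions $p_z(x)=Eq(x-Tz)$, and it suffices to prove (4.3) for each of them. By (3.4),
$$
-\langle x-m,\nabla p_z(x)\rangle=Ek(x-Tz)+\varepsilon q(x-z)+\big(\tfrac12-\varepsilon\big)p_z(x).
$$
We therefore have to show that
$$
Ek(x-Tz)+\varepsilon q(x-z)\ge0.\tag{4.4}
$$

If the segment from $x$ to $x-z$ misses $B_0$, then (4.4) follows from (4.1). Suppose that it meets $B_0$. Parametrize it by the distance $s$ from $x$. The variable $T|z|$ has density
$$
\varepsilon s^{\varepsilon-1}|z|^{-\varepsilon}\le\varepsilon/s,\qquad0<s<|z|.
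$$
The points of the segment that lie in $B_1$ satisfy $|x|-r_1\le s\le|x|+r_1$. There are two cases.

If $x-z\in B_1$, then (4.1) and (4.2) show that the left-hand side of (4.4) is at least
$$
-\frac{2r_1C\varepsilon}{|x|-r_1}+\varepsilon c\ge0 .
$$

If $x-z\notin B_1$, both ends of the segment lie outside $B_1$. So the segment contains the whole chord $\ell\cap B_1$ of its line $\ell$. On this chord,
$$\big|(s/|x|)^{\varepsilon-1}-1\big|\le\frac{r_1}{|x|-r_1}.$$
Hence, by (4.2),
$$
\int_{\ell\cap B_1}k\cdot(s/|x|)^{\varepsilon-1}\,ds\ge c-\frac{2Cr_1^2}{|x|-r_1}\ge0 .
$$
On the rest of the segment, $k\ge0$. This proves (4.4), and with it (4.3).

*Step 4: the region $|x|\le r_2$.* By Proposition 2.4, there is $\eta>0$ such that the Hessian of $p_0$ is negative-definite on $\{|x|\le\eta\}$. The same is true of $p_n$ for large $n$. Since $\nabla p_n(m_n)=0$ and $m_n\to0$, (1.3) holds on this ball.

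On $\{\eta\le|x|\le r_2\}$, the functions $\langle x-m_n,\nabla p_n(x)\rangle$ converge uniformly to the strictly negative function $\langle x,\nabla p_0(x)\rangle$. So (1.3) holds there too. Together with (4.3), this proves the theorem. ∎

### 4.2. Stable distributions

We measure the asymmetry of $\mu$ by the affine invariant
$$
s(\mu)=\inf_{a\in\mathbb R^d}\ \sup_{\mathcal H}\ |\mu(a+\mathcal H)-\mu(a-\mathcal H)|,
$$
where $\mathcal H$ runs over all half-spaces.

**Theorem 4.2.** *Let $d\ge1$.*

(a) *There is $\alpha_d<2$ such that every full $\alpha$-stable distribution on $\mathbb R^d$ with $\alpha>\alpha_d$ is strictly star unimodal.*

(b) *For every $\alpha_0\in(0,2)$ there is $\delta>0$, depending only on $d$ and $\alpha_0$, such that every full $\alpha$-stable distribution $\mu$ on $\mathbb R^d$ with $\alpha\ge\alpha_0$ and $s(\mu)\le\delta$ is strictly star unimodal.*

*Proof.* Suppose that one of the assertions fails. Then there are full $\alpha_n$-stable distributions $\mu_n$, none strictly star unimodal, with $\alpha_n\to\alpha>0$ and with either $\alpha=2$ or $s(\mu_n)\to0$.

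Write $|\widehat\mu_n(z)|=\exp(-\sigma_n(z)^{\alpha_n})$. The function $\sigma_n$ is even, homogeneous of degree one and positive off $0$, and $\sigma_n^{\alpha_n\wedge1}$ is subadditive. Choose $d$ vectors in the compact set $\{\sigma_n\le1\}$ whose determinant has maximal absolute value. After a linear change of variables they are the standard basis. Maximality and subadditivity then give
$$
\|z\|_\infty\le\sigma_n(z)\le d^{1/(\alpha_n\wedge1)}\|z\|_\infty .
$$

The upper bound shows that the symmetrizations of the $\mu_n$ are tight. So, after translations and passage to a subsequence, $\mu_n\to\mu_0\in L(\mathbb R^d)$. The lower bound shows that $\mu_0$ is regular.

If $\alpha=2$, then $\log|\widehat\mu_0|$ is homogeneous of degree two, so $\mu_0$ is Gaussian.

If $s(\mu_n)\to0$, take points $a_n$ at which the supremum in the definition of $s(\mu_n)$ tends to zero. Their coordinates are approximate medians, so they are bounded by tightness. Let $a$ be a limit point. Since $\mu_0$ has a density, $\mu_0(a+\mathcal H)=\mu_0(a-\mathcal H)$ for every half-space $\mathcal H$.

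In both cases $\mu_0$ is symmetric about a point. This contradicts Theorem 4.1. ∎

### 4.3. Lévy processes at large times

**Theorem 4.3.** *Let $\{X_t\}$ be a Lévy process on $\mathbb R^d$ with $X_1$ selfdecomposable. Suppose that, for some invertible matrices $A_t$ and vectors $b_t$, the law of $A_tX_t+b_t$ tends to a full symmetric stable distribution as $t\to\infty$. Then the law of $X_t$ is strictly star unimodal for all large $t$. In particular, this holds whenever $X_1$ is full and $E|X_1|^2<\infty$.*

*Proof.* The laws of $A_tX_t+b_t$ belong to $L(\mathbb R^d)$. Apply Theorem 4.1 and affine invariance. The last assertion follows from the central limit theorem. ∎

## 5. How hard is the remaining case?

Let $K$ be an origin-symmetric convex body in $\mathbb R^k$, with support function $h_K$ and volume $|K|$. Let $\overline V_K$ be its cone-volume measure, normalized to have mass one. For a polytope, $\overline V_K$ gives mass $h_K(u)|K_u|/(k|K|)$ to the outer normal $u$ of each facet $K_u$, where $|K_u|$ is the area of the facet.

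Böröczky, Lutwak, Yang and Zhang [4] showed that the logarithmic Brunn–Minkowski inequality is equivalent to
$$
\int\log\frac{h_{K'}}{h_K}\,d\overline V_K\ge\frac1k\log\frac{|K'|}{|K|}\tag{5.1}
$$
for all origin-symmetric convex bodies $K,K'$.

**Theorem 5.1.** *Suppose that for every $d$ there is a sequence $\alpha_i\downarrow0$ such that all full $\alpha_i$-stable distributions on $\mathbb R^d$ are star unimodal. Then (5.1) holds in every dimension.*

The proof does not use [15]. It needs the following lemma, which is an instance of the Markov–Krein correspondence [6].

**Lemma 5.2.** *For $0<w<1$ there are $C>0$ and a finite measure $\lambda$ on the segment joining $(1,0)$ and $(0,1)$, with atoms at both ends, such that for $z\in(0,\infty)^2$,*
$$
\int_0^\infty\!\!\int_0^\infty e^{-z_1a-z_2b}(a+b)^{-w}\,da\,db=C\exp\Big\{-\int\log\langle z,y\rangle\,\lambda(dy)\Big\}.
$$

*Proof.* Put $\theta=1-w$. The left-hand side is a constant multiple of $z_2^{-1-\theta}f(z_1/z_2)$, where $f(\zeta)=(1-\zeta^{-\theta})/(\zeta-1)$. We have
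$$
-\frac{f'(\zeta)}{f(\zeta)}=\frac\theta\zeta+g(\zeta),\qquad g(\zeta)=\frac1{\zeta-1}-\frac{\theta\zeta^{\theta-1}}{\zeta^\theta-1}.
$$
The function $g$ is holomorphic on $\mathbb C\setminus(-\infty,0]$. It is $O(|\zeta|^{\theta-1})$ at $0$, and $\zeta g(\zeta)\to1-\theta$ at infinity. Cauchy's formula gives
$$
g(\zeta)=\int_0^\infty\frac{\rho(r)\,dr}{\zeta+r},\qquad\rho(r)=\frac{\theta\,r^{\theta-1}\sin\pi\theta}{\pi\,|r^\theta e^{i\pi\theta}-1|^2}>0,\qquad\int_0^\infty\rho(r)\,dr=1-\theta .
$$
Integrating, we find that $z_2^{-1-\theta}f(z_1/z_2)$ is a constant multiple of
$$
z_1^{-\theta}z_2^{-\theta}\exp\Big\{-\int_0^\infty\log\frac{z_1+rz_2}{1+r}\,\rho(r)\,dr\Big\},
$$
which has the required form. ∎

*Proof of Theorem 5.1.* The case $k=1$ is trivial, so let $k\ge2$. Let $K$ be a symmetric polytope with facet normals $\pm u_1,\dots,\pm u_n$. For $a,b\in\mathbb R^n$, put
$$
P(a,b)=\{t\in\mathbb R^k:\ -b_j\le\langle u_j,t\rangle\le a_j\text{ for all }j\}.
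$$
For $w\in(0,1)^n$ and $h\in(0,\infty)^n$, put
$$
F_w(h)=|P(h,h)|\prod_jh_j^{-w_j}.
$$
Let $\mathcal C_w$ be the set of $g\in[0,\infty)^n$ with $\sum_jg_j=1$ such that $F_w(h+rg)\ge F_w(h)$ for all $h\in(0,\infty)^n$ and all $r\ge0$. This set is convex, and the set of pairs $(w,g)$ with $g\in\mathcal C_w$ is closed in $(0,1)^n\times\mathbb R^n$.

*Step 1: $\mathcal C_w\neq\emptyset$ whenever $\sum_jw_j\le k$.* By compactness of the simplex, we may assume that $\beta=k-\sum_jw_j>0$. Let
$$
\mathcal E=\big\{\big((\langle u_j,t\rangle)_j,(-\langle u_j,t\rangle)_j\big):t\in\mathbb R^k\big\}\subset\mathbb R^{2n}.
$$
Let $\Pi$ be the orthogonal projection on $\mathcal E^\perp$, which has dimension $d=2n-k$.

The image under $\Pi$ of the measure $\prod_j(a_j+b_j)^{-w_j}\,da\,db$ on $(0,\infty)^{2n}$ has a density $f$. It is carried by the closed cone $\Pi([0,\infty)^{2n})$. On the interior of this cone it is positive and continuous, with
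$$
f(\Pi(a,b))=\mathrm{const}\cdot|P(a,b)|\prod_j(a_j+b_j)^{-w_j}.
$$
Thus $f$ is homogeneous of degree $\beta$.

By Lemma 5.2, the Laplace transform of $f$ is a constant multiple of $\exp\{-\int\log\langle z,y\rangle\,\lambda(dy)\}$ for $z\in\mathcal E^\perp\cap(0,\infty)^{2n}$. This is a non-empty open subset of $\mathcal E^\perp$. Here $\lambda$ is a finite measure on the unit simplex of $\mathbb R^{2n}$, with an atom at every vertex.

For $0<\alpha<1$, the function $\exp\{-\alpha^{-1}\int\langle z,y\rangle^\alpha\lambda(dy)\}$ is the Laplace transform of a full $\alpha$-stable distribution $\mu_\alpha$ on $\mathcal E^\perp$. Since $(s^\alpha-1)/\alpha\to\log s$, the continuity theorem for Laplace transforms shows that suitable positive multiples of $\mu_\alpha$ converge vaguely to $f(x)\,dx$ as $\alpha\downarrow0$.

Along the given sequence, $\mu_\alpha$ is star unimodal with some mode $m_\alpha$. So, for non-negative $\varphi\in C_c^\infty(\mathcal E^\perp)$,
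$$
\int\big(\langle x-m_\alpha,\nabla\varphi(x)\rangle+d\cdot\varphi(x)\big)\,\mu_\alpha(dx)\ge0 .
$$
Divide by $1+|m_\alpha|$, and pass to a subsequence along which $(1,m_\alpha)/(1+|m_\alpha|)$ converges to $(s,m)$. Then $s\geq 0$ and $s+|m|=1$. Using the homogeneity of $f$, we obtain
$$\partial_mf\ge s\beta f$$
in the sense of distributions. In particular $m\neq0$, and $f$ does not decrease in the direction $m$.

It follows that $m$ lies in the closed cone, say $m=\Pi(a^\circ,b^\circ)$ with $a^\circ,b^\circ\ge0$. The function $f\circ\Pi$ is invariant under $(a,b)\mapsto(b,a)$. So it does not decrease in the direction $(b^\circ,a^\circ)$ either, nor in the direction of the sum. Therefore a positive multiple of $a^\circ+b^\circ$ belongs to $\mathcal C_w$.

*Step 2: identification of the direction.* Let $h_j=h_K(u_j)$ and
$$
v_j=h_j\frac{\partial}{\partial h_j}\log|P(h,h)|=k\,\overline V_K(\{\pm u_j\}).
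$$
Then $v_j>0$ and $\sum_jv_j=k$. Assume for now that $v_j<1$ for all $j$.

Let $\eta\in\mathbb R^n$ satisfy $\sum_j\eta_j=0$. For small $\varepsilon>0$, Step 1 gives $g^\varepsilon\in\mathcal C_{v+\varepsilon\eta}$. The derivative of $\log F_{v+\varepsilon\eta}$ at $h$ in the direction $g^\varepsilon$ is non-negative, which means that $\sum_j\eta_jg_j^\varepsilon/h_j\le0$. Letting $\varepsilon\downarrow0$, we find $g\in\mathcal C_v$ with $\sum_j\eta_jg_j/h_j\le0$.

So the compact convex set $\{(g_j/h_j)_j:g\in\mathcal C_v\}$ cannot be strictly separated from the line spanned by $(1,\dots,1)$. It therefore meets that line, and a positive multiple of $h$ belongs to $\mathcal C_v$.

Since $F_v$ is continuous and homogeneous of degree zero, for every $h'\in(0,\infty)^n$,
$$
F_v(h')\le\lim_{r\to\infty}F_v(h'+rh)=F_v(h).
$$
Take $h_j'=h_{K'}(u_j)$. Then $K'\subset P(h',h')$, and the last inequality gives (5.1).

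Finally, cone-volume measures depend weakly continuously on the body, and those of smooth, strictly convex bodies have no atoms. Hence polytopes with all $v_j<1$ are dense among symmetric convex bodies, and (5.1) follows in general. ∎

## 6. Examples

**Example 6.1.** Let $S_1,\dots,S_n$ be independent, non-degenerate $\alpha$-stable random variables with arbitrary skewness, and let $y_1,\dots,y_n$ span $\mathbb R^d$. If $\alpha>\alpha_d$, then $\sum_jS_jy_j$ is strictly star unimodal by Theorem 4.2(a). The threshold does not depend on $n$ or on the vectors $y_j$.

**Example 6.2.** Let $X_t=\int y\,\Gamma_t(dy)$, where $\Gamma_t$ is a gamma random measure with shape measure $t\lambda$. Suppose that $\lambda$ is finite, has a finite second moment, and is not carried by a proper subspace. The law of $X_t$ belongs to the Thorin class. By Theorem 4.3, it is strictly star unimodal for all large $t$. If $\lambda$ is carried by a proper convex cone, then so is the law of $X_t$ for every $t$, and (1.3) holds up to the boundary of that cone.

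**Example 6.3.** Star-shaped level sets cannot be replaced by convex ones. Let $p$ be the density of two independent copies of a symmetric $\alpha$-stable random variable, with $\alpha<2$. As $r\to\infty$, the values $p(r,0)=p(0,r)$ are of order $r^{-1-\alpha}$, whereas $p(r/2,r/2)$ is of order $r^{-2-2\alpha}$.

**Example 6.4.** Theorem 4.1 does not extend to the other classes studied in [11] that are not contained in $L(\mathbb R^d)$. Let $X_t$ be a compound Poisson process on $\mathbb R$ with rate one and standard exponential jumps. Its law belongs to the Goldie–Steutel–Bondesson class. Hence it is also of generalized type $G$, in the Jurek class, and in the class $A$.

After normalization, the law of $X_t$ tends to a Gaussian distribution. But it has an atom at $0$, so the only possible mode is $0$. This would force
$$P(0<X_t\le t/2)\ge\tfrac12P(t/2<X_t\le3t/2),$$
which fails for large $t$, because $X_t/t\to1$.
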